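\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Nout}{N_{\mathrm{out}}}

\title{Tight Bounds for Diverse Similarity Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In diverse similarity search every data point has a color, and a query asks for $k$ nearby points of different colors. For $n$ points of doubling dimension $d$, the graph-based algorithm of Anand et al.\ exceeds the cost of ordinary graph search by a factor $k$ in space and $k^2$ in time. Chen et al.\ recently lowered these factors to $\log k$ and $k\log k$.

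We first show that a change in the order of pruning removes the space overhead altogether. One deterministic graph, with the degree bound of ordinary DiskANN, serves every $k$, and each additional answer costs one additional search step. We then give a data structure of size $O(n)$ that answers $(1+\eps)$-approximate queries in time $2^{O(d)}\log n+k\cdot O(1/\eps)^d$, with no dependence on the aspect ratio. It handles any matroid constraint. This bound is essentially optimal: under the online matrix-vector conjecture, the product $k\eps^{-d}$ cannot be improved polynomially. For general diversity metrics we also obtain linear space, together with a faster query and a smaller loss in diversity.
\end{abstract}

\section{Introduction}

A nearest neighbor data structure stores a set $P$ of $n$ points from a metric space $(X,D)$ and reports points of $P$ close to a query $q\in X$. The closest points are often redundant, for instance because they are all offers from one seller. Anand et al.~\cite{AIK} model this by giving each point a \emph{color}. Let $R_k(q)$ be the least radius of a ball around $q$ that contains $k$ points of different colors. The task is to report $k$ points of different colors within distance approximately $R_k(q)$.

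Their solution extends the DiskANN graph~\cite{DiskANN} and its analysis by Indyk and Xu~\cite{IX}. Where DiskANN keeps one edge, it keeps up to $k$, and its search takes $k$ times as many steps. Chen et al.~\cite{Chen} do better by building ordinary indices on subsets of the colors. They still pay a logarithmic factor in space, and they run more than $k$ complete searches per query. This leaves a basic question open:

\begin{quote}\emph{How much space and time does the diversity constraint really cost?}\end{quote}

We answer it for point sets of bounded doubling dimension.

\subsection{Our Results}

As in \cite{AIK,Chen}, the set $P$ has doubling dimension $d$ and aspect ratio $\Delta$, and queries are arbitrary points of $X$. For $\alpha>1$ and $0<\eps\le1$, put
\[
\beta=\frac{\alpha+1}{\alpha-1},\qquad
\Gamma=2^{d\lceil\log_2 4\alpha\rceil}\bigl(1+\lceil\log_2\Delta\rceil\bigr),\qquad
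T=\Bigl\lceil\log_\alpha\frac{(\beta+1+\eps)\Delta}{\eps}\Bigr\rceil .
\]
These are the usual bounds on the approximation factor, the degree and the number of search steps of DiskANN without colors. We have $\Gamma=O((8\alpha)^d\log\Delta)$, and $\Gamma=O((4\alpha)^d\log\Delta)$ when $\alpha$ is a power of two. Our first result stays within the graph-based model.

\begin{theorem}\label{thm:graph}
Algorithm~\ref{alg:index} builds a graph on $P$ of out-degree at most $2\Gamma$, which does not depend on $k$. Given $q$, $k$ and $\eps$, Algorithm~\ref{alg:search} returns points $s_1,\dots,s_k$ of different colors such that
\[
D(q,s_j)\le(\beta+\eps)\,R_j(q)\qquad\text{for every }j\le k .
\]
It takes at most $T+k$ steps and $O((T+k)\Gamma)$ time in total.
\end{theorem}

This improves Theorem~1.1 of \cite{AIK}, and the doubling-metric bounds of \cite{Chen}, in both space and time (Table~\ref{tab}). It also controls every rank $j$, where those results control the farthest answer.

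The factor $\Gamma$ cannot simply be dropped from such a graph. Already for $k=1$, if greedy search is to succeed from every starting vertex, then the factor $\log\Delta$ and a factor of roughly $\alpha^d$ are each necessary~\cite{LT}. Our second result removes $\Gamma$ from the space bound by using a hierarchy of nets in place of a graph.

\begin{theorem}\label{thm:linear}
There is a deterministic data structure of $O(n)$ words, built in polynomial time, with the following guarantee. Given $q$, $k$ and $\eps$, it returns $k$ points of different colors within distance $(1+\eps)R_k(q)$ of $q$, in time
\[
2^{O(d)}\log n+k\cdot O(1/\eps)^d .
\]
Only $2^{O(d)}\log n+O(1/\eps)^d$ distances are evaluated, whatever the value of $k$. All hidden constants are absolute.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
 & Space & Query time & Deterministic\\
\midrule
Anand et al.~\cite{AIK} & $n\Gamma k$ & $k^2\,T\,\Gamma$ & yes\\
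Chen et al.~\cite{Chen} & $n\Gamma\log k$ & $(k\log k)\,T\,\Gamma$ & no\\
Chen et al.~\cite{Chen} & $n\Gamma\log\chi$ & $(k\log\chi)\,T\,\Gamma$ & yes\\
Theorem~\ref{thm:graph} & $n\Gamma$ & $(k+T)\,\Gamma$ & yes\\
Theorem~\ref{thm:linear} & $n$ & $2^{O(d)}\log n+k\cdot O(1/\eps)^d$ & yes\\
\bottomrule
\end{tabular}
\caption{Bounds for colorful search with $\chi$ colors. The first four rows have approximation factor $\beta+\eps$. To reach $1+O(\eps)$ they need $\alpha=\Theta(1/\eps)$, so that $\Gamma=O(1/\eps)^d\log\Delta$. Note that $\log n=O(d\log\Delta)$.}
\label{tab}
\end{table}

For constant $d$ and $\eps$, this is linear space and $O(\log n+k)$ time. One might still hope to separate $k$ from $\eps$ and obtain $O(\log n+k)+\eps^{-O(d)}$. We show that this would refute the online matrix-vector (OMv) conjecture, even if polynomial space is allowed. Moreover, the exponents of $k$ and $1/\eps$ in Theorem~\ref{thm:linear} are both the right ones.

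\begin{theorem}\label{thm:lower}
Fix an integer $d\ge1$ and constants $0<\delta<1\le a$. Assume the OMv conjecture. Then no data structure for point sets of doubling dimension at most $d$ has preprocessing time polynomial in $n$ and $1/\eps$ and answers $(1+\eps)$-approximate colorful queries, with probability $2/3$, in time
\[
O\bigl(k\,\eps^{-(d-\delta)}+k^{1-\delta}(\eps^{-1}\log n)^a\bigr).
\]
This holds even if $k$ and $\eps$ are known during preprocessing.
\end{theorem}

The other term, $2^{\Omega(d)}\log n$, is known to be necessary already for $k=1$ when the query is accessed through distance evaluations~\cite{KLbox}.

\paragraph{Generalizations.}
We prove the two upper bounds in a more general form, and we extend the second to diversity metrics.
\begin{itemize}
\item \textbf{Several points per color.} Theorem~\ref{thm:graph} holds if up to $k'$ points of each color are allowed. Each color may even have its own positive capacity, chosen at query time. The graph is unchanged.
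\item \textbf{Matroids.} Theorem~\ref{thm:linear} holds for any matroid constraint fixed during preprocessing, if an independence test counts as one operation. This includes the limit of $k'$ points per color, for which a test does take constant time.
\item \textbf{A general diversity metric.} The general primal theorem of \cite{AIK} loses a factor $12$ in diversity, with space $O(n(k/k')\Gamma)$ and time $O((k^4/k')T\Gamma)$. Theorem~\ref{thm:general} loses a factor $8$, or $4$ if $k'=1$, with space $O(n)$ and time $2^{O(d)}\log n+k^2\cdot O(1/\eps)^d$. We do not claim that the constants $8$ and $4$ or the factor $k^2$ are optimal, and we do not treat the dual problem.
\end{itemize}

\subsection{Related Work}

Diverse near neighbor search was first given provable guarantees through locality-sensitive hashing~\cite{Abbar}. The closest works to ours are \cite{AIK} and \cite{Chen}. The latter also has results for high-dimensional Euclidean and Hamming spaces, which are incomparable to ours. Its $\Omega(k^2)$ lower bound concerns deterministic oblivious bucketing of colors and does not apply to our algorithms.

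The pruning test, the degree argument and the first phase of the search in Section~\ref{sec:graph} are those of \cite{DiskANN,IX}. Without colors, a number of steps additive in $k$ was obtained by Gollapudi et al.~\cite{GKSW}. Pruning rules that take an ordered attribute into account appear in range-filtered search~\cite{RNSG}. Our contribution there is the cyclic pruning order and the exchange property it gives (Lemma~\ref{lem:exchange}).

Section~\ref{sec:linear} builds on the net hierarchies of \cite{KLnets,HM,CG}; see \cite{GHSV} for a recent use of such ideas to remove $\Delta$ from graph search. Lemma~\ref{lem:bases} extends Muthukrishnan's method for listing colors with range minimum queries~\cite{Muthu}. Representing a cluster by an independent set, or by a greedy diverse subset, is a standard coreset idea~\cite{CPP,IMMM}.

\section{Preliminaries}

\paragraph{Problem definition.}
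We assume $n\ge2$ and write $\col(p)$ for the color of $p$. Balls $B(x,r)=\{y:D(x,y)\le r\}$ are closed.

\begin{definition}
Suppose each color $c$ has an integer capacity $b(c)\ge1$. A set $S\subseteq P$ is \emph{feasible} if it has at most $b(c)$ points of each color $c$. A color is \emph{full} in $S$ if equality holds. Let $R_k(q)$ be the least $r$ such that $B(q,r)$ contains a feasible set of size $k$.
\end{definition}

Colorful sets are the case $b\equiv1$, and the $k'$-colorful sets of \cite{AIK} are the case $b\equiv k'$. In Section~\ref{sec:linear}, ``feasible'' may more generally mean independent in a given matroid on $P$. We always assume that $P$ has a feasible set of size $k$.

\paragraph{Doubling dimension and aspect ratio.}
The set $P$ has doubling dimension at most $d$ if its intersection with any ball can be covered by $2^d$ balls of half the radius. We take $d\ge1$. The aspect ratio is $\Delta=D_{\max}/D_{\min}$, the ratio of the largest to the smallest distance between distinct points of $P$. Repeated halving gives the usual packing bound.

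\begin{lemma}\label{lem:pack}
If $Y\subseteq P\cap B(x,r)$ has pairwise distances greater than $s$, where $0<s\le2r$, then $|Y|\le2^{d\lceil\log_2(2r/s)\rceil}\le(4r/s)^d$.
\end{lemma}

\paragraph{Model and tools.}
A word holds an index or a number. Distance evaluations, arithmetic, floors, logarithms and powers of two take constant time. Scratch arrays of size $O(n)$ are allocated once and cleaned after each query. We use three known results.
\begin{enumerate}
\item[(T1)] There is a deterministic structure of $O(n)$ words, with a constant independent of $d$, that returns $p\in P$ with $D(q,p)\le2\min_{x\in P}D(q,x)$ in time $2^{O(d)}\log n$~\cite{CG}. It applies to every query, since $P\cup\{q\}$ has doubling dimension $O(d)$.
\item[(T2)] With linear space, the position of the minimum in any interval of an array, and the ancestor at any given depth of a node in a tree, can be found in constant time~\cite{BF00,BF04}.
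\item[(T3)] Fibonacci heaps support insertion, finding the minimum and decreasing a key in constant amortized time, and deleting the minimum in logarithmic amortized time~\cite{FT}.
\end{enumerate}
All three are built in polynomial time.

\section{A Graph-Based Algorithm for Colorful NN}\label{sec:graph}

\paragraph{Intuition behind the algorithm.}
Suppose the search holds a colorful set $S$ and should next find a point near $p^*$, whose color is missing from $S$. In \cite{AIK}, every single vertex can supply a new color near $p^*$, and this takes up to $k$ edges. But it is enough that \emph{some} vertex of $S$ can do so. Arrange the colors on a circle, and let $p\in S$ have the color that most closely precedes that of $p^*$. Every color after $\col(p)$, up to and including $\col(p^*)$, is missing from $S$. So $p$ needs only one edge into the vicinity of $p^*$, namely to the point there whose color comes first after its own. This edge does not depend on $S$ or on $k$.

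\subsection{The Preprocessing Algorithm}

Place the points of $P$ on a directed cycle so that each color occupies consecutive positions. For each $p$ we define two \emph{scans}, each of which goes once around the cycle and skips $p$. The \emph{point scan} starts immediately after $p$. The \emph{color scan} starts immediately after the last point of color $\col(p)$.

\begin{algorithm}[ht]
\caption{Indexing by cyclic pruning}\label{alg:index}
\begin{algorithmic}[1]
\FOR{each $p\in P$ and each of the two scans of $p$}
\STATE $K\gets\emptyset$
\FOR{each point $v$, in the order of the scan}
\STATE add $v$ to $K$ unless some $u\in K$ has $D(u,v)\le D(p,v)/\alpha$
\ENDFOR
\STATE add an edge from $p$ to every point of $K$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:degree}
The out-degree is at most $2\Gamma$. For each $p$, each scan of $p$ and each $v\ne p$, there is $u\in\Nout(p)$ that comes no later than $v$ in that scan and satisfies $D(u,v)\le D(p,v)/\alpha$.
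\end{lemma}
\begin{proof}
For the second claim, take $u=v$ if $v$ is added to $K$, and otherwise take the point that blocked it. For the first, $P\setminus\{p\}$ is covered by $1+\lceil\log_2\Delta\rceil$ rings $\{v:r/2<D(p,v)\le r\}$. If $u$ and later $v$ are added to $K$ from the same ring, then $D(u,v)>D(p,v)/\alpha>r/(2\alpha)$. By Lemma~\ref{lem:pack}, each scan adds at most $2^{d\lceil\log_24\alpha\rceil}$ points from each ring.
\end{proof}

\subsection{The Search Algorithm}

The search walks to an approximate nearest neighbor and then grows the answer one point at a time.

\begin{algorithm}[ht]
\caption{Search for colorful NN}\label{alg:search}
\begin{algorithmic}[1]
\STATE $p\gets$ any point of $P$
\STATE repeat $T$ times: $p\gets$ the point of $\{p\}\cup\Nout(p)$ closest to $q$
\STATE $s_1\gets p$ and $S\gets\{s_1\}$
\FOR{$j=2$ to $k$}
\STATE $s_j\gets$ the point of $\bigl(\bigcup_{s\in S}\Nout(s)\bigr)\setminus S$ closest to $q$ whose color is not full in $S$
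\STATE $S\gets S\cup\{s_j\}$
\ENDFOR
\STATE \textbf{return} $s_1,\dots,s_k$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:exchange}
Let $S$ be a nonempty feasible set, and let $p^*\notin S$ have a color that is not full in $S$. Then there are $p\in S$ and $u\in\Nout(p)\setminus S$ such that $\col(u)$ is not full in $S$ and $D(u,p^*)\le D(p,p^*)/\alpha$.
\end{lemma}
\begin{proof}
Let $p$ be the first point of $S$ met when walking backward along the cycle from $p^*$. Let $J$ be the arc from $p$ to $p^*$, excluding $p$ and including $p^*$. Then $J\cap S=\emptyset$. A color class that meets $J$ and contains neither $p$ nor $p^*$ lies inside $J$. It is therefore absent from $S$, and not full. So the only color in $J$ that can be full is $\col(p)$.

If $\col(p)$ is not full, use the point scan of $p$. Up to and including $p^*$, it visits exactly $J$. If $\col(p)$ is full, then $\col(p)\ne\col(p^*)$, and we use the color scan. Up to and including $p^*$, it visits exactly the points of $J$ whose color is not $\col(p)$. In both cases the points visited are outside $S$ and their colors are not full. Now apply Lemma~\ref{lem:degree} with $v=p^*$.
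\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Write $R_j=R_j(q)$ and $\gamma=\beta+\eps$. We prove $D(q,s_j)\le\gamma R_j$ by induction on $j$.

For $j=1$ we follow \cite{IX}. Let $p^*$ be a nearest neighbor of $q$, and let $r_t$ be the distance from $q$ to the current point after $t$ steps of line~2. Lemma~\ref{lem:degree} gives $r_{t+1}\le R_1+(r_t+R_1)/\alpha$, which is the same as $r_{t+1}-\beta R_1\le(r_t-\beta R_1)/\alpha$. Since $r_0\le R_1+D_{\max}$, we get $r_T-\beta R_1\le D_{\max}/\alpha^T$. Suppose that $r_T>\gamma R_1$. Then $s_1\ne p^*$, so $r_T+R_1\ge D_{\min}$, and
\[
r_T-\beta R_1>\frac{\eps}{\beta+1+\eps}\,(r_T+R_1)\ge\frac{\eps D_{\min}}{\beta+1+\eps}\ge\frac{D_{\max}}{\alpha^T}.
\]
This is a contradiction.

Now let $j\ge2$ and $S=\{s_1,\dots,s_{j-1}\}$. Let $O\subseteq B(q,R_j)$ be a feasible set of size $j$. Some color occurs more often in $O$ than in $S$. This color is not full in $S$, and it has a point $p^*\in O\setminus S$. Take $p$ and $u$ from Lemma~\ref{lem:exchange}. Then $u$ is a candidate in line~5, and $D(q,p)\le\gamma R_j$ by induction. Hence
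\[
D(q,s_j)\le D(q,p^*)+\frac{D(p,q)+D(q,p^*)}{\alpha}\le\Bigl(1+\frac{\gamma+1}{\alpha}\Bigr)R_j\le\gamma R_j ,
\]
where the last inequality is equivalent to $\gamma\ge\beta$.

Line~2 takes $O(T\Gamma)$ time. For line~5, we read $\Nout(s)$ once, when $s$ joins $S$. Newly seen points go into a Fibonacci heap for their color. One more heap holds the colors that are not full and have a candidate, keyed by their closest candidate. By (T3), an edge costs $O(1)$ and a selection costs $O(\log n)$, amortized over the query. Lemma~\ref{lem:pack} gives $n\le(8\Delta)^d$, so $\log n=O(\Gamma)$. The total is $O((T+k)\Gamma)$.
\end{proof}

\section{A Linear-Space Algorithm}\label{sec:linear}

\paragraph{Intuition behind the algorithm.}
Once $R_k(q)$ is known within a constant factor, we can cover the relevant ball by $O(1/\eps)^d$ small cells and take up to $k$ independent points from each. To find the scale, we store the rank of the neighborhood of each node in a net hierarchy. The work lies in fitting this into $O(n)$ words, which takes three steps. Only $O(n)$ nodes need to be stored. Their lists of neighboring cells can be recomputed from a small sample. Finally, one integer per point encodes a basis of every cell.

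\subsection{The Preprocessing Algorithm}

\paragraph{Nets and cells.}
Scale the metric so that $D_{\min}=6$. Let $N_i=P$ for $i\le0$. For $i\ge1$, let $N_i$ be a maximal subset of $N_{i-1}$ with pairwise distances greater than $2^i$. A \emph{node} of level $i\in\mathbb Z$ is a pair $(x,i)$ with $x\in N_i$. Each node $(x,i-1)$ has a parent $(y,i)$ with $D(x,y)\le2^i$, where $y=x$ if $x\in N_i$. Let $p^{(i)}$ be the level-$i$ node on the chain through $(p,0)$. The \emph{cell} of a node $v=(x,i)$ is $\{p:p^{(i)}=v\}$. It contains its \emph{center} $x$ and lies in $B(x,2^{i+1})$. The cells of each level partition $P$.

The distinct cells form the \emph{cell tree}. It has fewer than $2n$ vertices, since every internal vertex has at least two children. With each cell we store its center and the lowest level at which it occurs, which is $-\infty$ for singletons. To \emph{split} a list of level-$i$ cells to a level $j\le i$, repeatedly replace each cell whose lowest level exceeds $j$ by its children. This takes time linear in the output. We order $P$ by a depth-first traversal of the cell tree, so that every cell is an interval.

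\paragraph{Neighborhoods.}
For $v=(x,i)$, let $F(v)$ be the list of level-$i$ cells with centers in $B(x,5\cdot2^i)$, and let $U(v)$ be their union. Lemma~\ref{lem:pack} gives $|F(v)|\le20^d$. By the triangle inequality,
\begin{equation}\label{eq:U}
P\cap B(p,2^i)\subseteq U(p^{(i)})\subseteq B(p,9\cdot2^i),
\qquad U(p^{(i)})\subseteq U(p^{(i+1)}).
\end{equation}
For the last inclusion, note that two level-$i$ centers within $5\cdot2^i$ have parents within $9\cdot2^i\le5\cdot2^{i+1}$.

Call $v$ \emph{crowded} if $|F(v)|\ge2$. No node of level $i\le0$ is crowded. We \emph{store} the nodes of level $0$, the crowded nodes, and the parents of crowded nodes. Under ancestry they form a tree $\mathcal T$ whose root $v$ has $U(v)=P$. We equip $\mathcal T$ with (T2), so that binary search along a leaf-to-root path takes $O(\log|\mathcal T|)$ time.

If a node has two or more children, they are all crowded. So an unstored node of positive level has a single child, and neither of the two is crowded. Consequently, for $i\ge0$,
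\begin{equation}\label{eq:skip}
F(p^{(i)})=F(w),\quad\text{where $w$ is the highest stored ancestor of $(p,0)$ of level at most $i$.}
\end{equation}
For $i<0$ we have $F(p^{(i)})=F(p^{(0)})$.

\begin{lemma}\label{lem:size}
At most $17n$ nodes are stored. With $O(n)$ further words, the list $F(v)$ of any stored node $v$ can be computed in time $2^{O(d)}$.
\end{lemma}
\begin{proof}
Let $E_i$ be the set of centers of the crowded nodes of level $i$. For each $x\in E_i\cap N_{i+4}$, choose another point of $N_i$ within $5\cdot2^i$ of $x$. Points of $N_{i+4}$ are more than $16\cdot2^i$ apart, so the chosen points are distinct and lie outside $N_{i+4}$. Hence $|E_i|\le2|N_i\setminus N_{i+4}|$. Each point lies in $N_i\setminus N_{i+4}$ for at most four values of $i$. So there are at most $8n$ crowded nodes, and at most $17n$ stored nodes.

Let $L=\max_v|F(v)|\le20^d$. Some residue modulo $L$ is taken by the levels of at most $8n/L$ crowded nodes. We record $F(v)$ for those nodes, using $O(n)$ words.

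To compute $F(v)$, climb from $v$ until reaching a node that has a recorded list or is not crowded. In the latter case its list consists of its own cell. The parent of a crowded node is stored, so each step goes up exactly one level, and there are fewer than $L$ steps. Then return to $v$. At each step, split the current list by one level and keep the cells whose centers are close enough. By the last inclusion in \eqref{eq:U}, no cell is missed. By Lemma~\ref{lem:pack}, each step takes time $2^{O(d)}$.
\end{proof}

\paragraph{Bases.}
The \emph{rank} of a set is the size of its largest feasible subset, and a \emph{basis} is a maximal feasible subset. With each $v\in\mathcal T$ we store the rank of $U(v)$.

\begin{lemma}\label{lem:bases}
With $O(n)$ words one can represent a basis $I(A)$ of every cell $A$, so that for any $k$ one can list $\min(k,|I(A)|)$ of its points in time $O(k)$.
\end{lemma}
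\begin{proof}
Choose the bases from the top of the cell tree down. Let $I(P)$ be any basis of $P$. If $A$ is a child of $A'$, extend the feasible set $I(A')\cap A$ to a basis $I(A)$ of $A$. Let $\tau(x)$ be the least depth of a cell whose basis contains $x$, or $\infty$ if there is none. A point of $I(A')$ remains in the basis of every smaller cell that contains it. Therefore
\[
I(A)=\{x\in A:\tau(x)\le\operatorname{depth}(A)\}.
\]
Store the array $\tau$ with range minimum queries (T2). To list $I(A)$, find the minimum in the interval $A$. If it exceeds $\operatorname{depth}(A)$, discard the interval. Otherwise report that point and continue with the two remaining subintervals. Stopping after $k$ reports takes at most $2k+1$ range queries.
\end{proof}

Together with (T1), this completes a structure of $O(n)$ words. A net changes, or a node is crowded, only at levels within $O(1)$ of the logarithm of some distance in $P$. All other levels can be skipped, so the construction takes time polynomial in $n$.

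\subsection{The Search Algorithm}

Let $p$ be the point returned by (T1) for $q$. We call the stored ancestors of $(p,0)$, itself included, the \emph{path} of $p$. For a node $v$ of level $i$ on this path, define
\[
\widehat R(v)=\begin{cases}D(q,p)&\text{if }i=0,\\ D(q,p)+9\cdot2^i&\text{if }i>0.\end{cases}
\]
Then $U(v)\subseteq B(q,\widehat R(v))$ by \eqref{eq:U}, since $U(v)=\{p\}$ when $i=0$. The next two lemmas are purely geometric, and we use them again in Appendix~\ref{app}.

\begin{lemma}\label{lem:scale}
Let $O\subseteq P\cap B(q,R)$ be nonempty, and let $v$ be on the path of $p$. Suppose that either $v$ has level $0$, or the node $w$ just below $v$ on the path satisfies $O\not\subseteq U(w)$. Then $\widehat R(v)\le56R$.
\end{lemma}
\begin{proof}
We have $D(q,p)\le2R$, which settles level $0$. It also gives $O\subseteq B(p,3R)$. If $v$ has level $i>0$, then $U(w)=U(p^{(i-1)})\supseteq P\cap B(p,2^{i-1})$ by \eqref{eq:skip} and \eqref{eq:U}. Hence $2^{i-1}<3R$, and $\widehat R(v)\le2R+54R$.
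\end{proof}

\begin{lemma}\label{lem:cells}
Given $\widehat R>0$ with $\widehat R\ge D(q,p)$, we can compute in time $O(\log n)+O(1/\eps)^d$ a list of $O(1/\eps)^d$ disjoint cells with the following property. For every $r\le\widehat R$, some prefix of the list covers $P\cap B(q,r)$ and lies in $B(q,r+\eps\widehat R/56)$.
\end{lemma}
\begin{proof}
Let $i=\lceil\log_22\widehat R\rceil$, and let $j$ be the largest integer with $5\cdot2^j\le\eps\widehat R/56$. Then $j<i$ and $2^{i-j}=O(1/\eps)$. Find $F(p^{(i)})$ by binary search on the path, using \eqref{eq:skip} and Lemma~\ref{lem:size}, and split it to level $j$. By \eqref{eq:U}, the resulting cells cover $P\cap B(q,\widehat R)$ and lie in $B(p,9\cdot2^i)$. Their centers are more than $2^j$ apart, so there are $O(1/\eps)^d$ of them.

Give the cell with center $x$ the key $\lfloor D(q,x)/2^j\rfloor$, and bucket sort the cells. There are $O(1/\eps)$ possible keys. Consider the prefix with keys at most $r/2^j+2$. A cell that meets $B(q,r)$ has its center within $r+2^{j+1}$ of $q$, so it belongs to this prefix. Conversely, the centers in the prefix are within $r+3\cdot2^j$ of $q$, so its points are within $r+5\cdot2^j$.
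\end{proof}

\begin{algorithm}[ht]
\caption{Search in linear space}\label{alg:linear}
\begin{algorithmic}[1]
\STATE $p\gets$ the $2$-approximate nearest neighbor of $q$ given by (T1)
\STATE $v\gets$ the lowest node on the path of $p$ such that $U(v)$ has rank at least $k$
\STATE if $\widehat R(v)=0$, \textbf{return} $\{p\}$
\STATE $S\gets\emptyset$
\FOR{each cell $A$, in order, of the list from Lemma~\ref{lem:cells} for $\widehat R(v)$}
\FOR{each of $\min(k,|I(A)|)$ points $x\in I(A)$}
\STATE if $S\cup\{x\}$ is feasible, add $x$ to $S$
\STATE if $|S|=k$, \textbf{return} $S$
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $R=R_k(q)$ and $\widehat R=\widehat R(v)$. Since $U(v)\subseteq B(q,\widehat R)$ has rank at least $k$, we have $R\le\widehat R$. Lemma~\ref{lem:scale}, applied to an optimal solution, gives $\widehat R\le56R$. If $\widehat R=0$, then $U(v)=\{p\}$ and $k=1$, so line~3 is correct.

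Otherwise take the prefix given by Lemma~\ref{lem:cells} for $r=R$. It lies in $B(q,(1+\eps)R)$, and its union has rank at least $k$. If one of its cells supplies $k$ points, those points are feasible. If none does, then every cell supplies its whole basis, and these bases span the union. In either case the points examined in this prefix have rank at least $k$. The set $S$ is always a basis of the points examined so far. So it reaches size $k$ by the end of the prefix.

Line~1 takes time $2^{O(d)}\log n$. Ranks are monotone along the path by \eqref{eq:U}, so line~2 is a binary search. Each of the $O(1/\eps)^d$ cells costs $O(k)$ operations by Lemma~\ref{lem:bases}. For colors, line~7 takes constant time using one counter per color. Distances are evaluated only in (T1), in computing $\widehat R$, and in Lemma~\ref{lem:cells}.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

In the OMv problem an $N\times N$ Boolean matrix is given. Then $N$ Boolean vectors arrive one at a time, and the Boolean product with each must be output before the next arrives. The OMv conjecture~\cite{HKNS} states that for no constant $\gamma>0$ can this be done in total time $O(N^{3-\gamma})$ with error probability at most $1/3$.

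We encode rows as colors and columns as small clusters. A query selects a set of columns by being slightly closer to their clusters. This uses the freedom, present in \cite{AIK,Chen} and in our upper bounds, that only $P$ has to be doubling and $X$ does not.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose such a data structure exists. For an integer $h\ge1$, set
\[
\eps=2^{-h},\qquad m=\eps^{-d},\qquad c=\lceil a/\delta\rceil,\qquad K=m^c .
\]
Then $K^{1-\delta}\eps^{-a}\le K$. So for $k\le K$ and $n\le mK$, a query takes time $O(Q)$, where $Q=Km^{1-\delta/d}\log^aK$. We first handle a $K\times m$ Boolean matrix $M$.

\emph{The instance.} Take a complete $2^d$-ary tree of height $h(1+c)$. Two distinct leaves are at distance $2^{-t}$, where $t$ is the depth of their lowest common ancestor. The tree has $m$ vertices of depth $h$. Call the $K$ leaves below the $j$th of them $x_{1j},\dots,x_{Kj}$. Let
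\[
P=\{x_{ij}:M_{ij}=1\},\qquad\col(x_{ij})=i .
\]
The space $X$ consists of all leaves and one point $q_z$ for each $z\in\{0,1\}^m$. We set $D(q_z,x_{ij})=1$ if $z_j=1$, and $D(q_z,x_{ij})=1+2\eps$ otherwise. Distinct points $q_z$ are at distance $1$. Leaves are at distance at most $1$, leaves with different $j$ are at distance at least $2\eps$, and $2\eps\le1$. These three facts give the triangle inequality. With access to $z$, distances are computed in constant time.

A ball of radius $r$ around a leaf meets $P$ in at most one point, or within a subtree of diameter at most $r$. The $2^d$ child subtrees of that subtree lie in balls of radius $r/2$. A ball around $q_z$ that meets $P$ has radius at least $1$, and $2^d$ balls of radius $1/2$ cover $P$. So $P$ has doubling dimension at most $d$.

\emph{One product.} Build the data structure for each $k$ up to the number of colors in $P$. This takes time $K^{O(1)}$. Given $z$, the colors that occur at distance $1$ from $q_z$ are exactly the indices of the ones in $Mz$. Let $u$ be their number. If $k\le u$, then $R_k(q_z)=1$, so every point of a correct answer is at distance $1$. If $k>u$, there is no colorful set of $k$ points at distance $1$. Binary search on $k$ therefore finds $u$. If $u>0$, the answer for $k=u$ lists the ones of $Mz$. An answer can be checked in time $O(K)$, so one product takes time $O(Q\log K)$.

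\emph{The full matrix.} Choose $h$ so that $K=\Theta(N^\eta)$, for a small constant $\eta>0$. Cut the $N\times N$ matrix into $O(N^2/(Km))$ blocks of size $K\times m$, padding with zeros. For small enough $\eta$, all blocks are preprocessed in time $O(N^{2.5})$. To handle errors, keep $O(\log N)$ independent copies of each structure, and test whether any copy returns $k$ different colors at distance $1$. The queries made in an error-free run are determined by the input, so a union bound makes the total error probability at most $1/3$. All $N$ products take time
\[
N\cdot\frac{N^2}{Km}\cdot Q\cdot\log^{O(1)}N=N^3m^{-\delta/d}\log^{O(1)}N .
\]
Since $m=\Theta(N^{\eta/c})$, this contradicts the conjecture.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Abbar} S. Abbar, S. Amer-Yahia, P. Indyk, S. Mahabadi, K. Varadarajan. Diverse near neighbor problem. SoCG 2013.
\bibitem{AIK} P. Anand, P. Indyk, R. Krishnaswamy, S. Mahabadi, V. C. Raykar, K. Shiragur, H. Xu. Graph-based algorithms for diverse similarity search. ICML 2025. arXiv:2502.13336.
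\bibitem{BF00} M. Bender, M. Farach-Colton. The LCA problem revisited. LATIN 2000.
\bibitem{BF04} M. Bender, M. Farach-Colton. The level ancestor problem simplified. Theoret. Comput. Sci. 321, 2004.
\bibitem{CPP} M. Ceccarello, A. Pietracaprina, G. Pucci. A general coreset-based approach to diversity maximization under matroid constraints. ACM TKDD 14, 2020.
\bibitem{Chen} J. Y. Chen, S. Nagawanshi, S. Xie, H. Xu, A. Zhou, S. Zhou. Fast diverse nearest neighbor search. NeurIPS 2026. arXiv:2611.40064.
\bibitem{CG} R. Cole, L.-A. Gottlieb. Searching dynamic point sets in spaces with bounded doubling dimension. STOC 2006.
\bibitem{FT} M. Fredman, R. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. J. ACM 34, 1987.
\bibitem{GHSV} J. Giliberti, S. Har-Peled, J. Sauer, A. Vakilian. Graph-based nearest-neighbor search without the spread. arXiv:2602.06633.
\bibitem{GKSW} S. Gollapudi, R. Krishnaswamy, K. Shiragur, H. Wardhan. Sort before you prune: improved worst-case guarantees of the DiskANN family of graphs. ICML 2025.
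\bibitem{HM} S. Har-Peled, M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. SIAM J. Comput. 35, 2006.
\bibitem{HKNS} M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015.
\bibitem{IMMM} P. Indyk, S. Mahabadi, M. Mahdian, V. Mirrokni. Composable core-sets for diversity and coverage maximization. PODS 2014.
\bibitem{IX} P. Indyk, H. Xu. Worst-case performance of popular approximate nearest neighbor search implementations: guarantees and limitations. NeurIPS 2023.
\bibitem{DiskANN} S. Jayaram Subramanya, Devvrit, H. V. Simhadri, R. Krishnaswamy, R. Kadekodi. DiskANN: fast accurate billion-point nearest neighbor search on a single node. NeurIPS 2019.
\bibitem{KLnets} R. Krauthgamer, J. R. Lee. Navigating nets: simple algorithms for proximity search. SODA 2004.
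\bibitem{KLbox} R. Krauthgamer, J. R. Lee. The black-box complexity of nearest-neighbor search. Theoret. Comput. Sci. 348, 2005.
\bibitem{LT} S. Lu, Y. Tao. Proximity graphs for similarity search: fast construction, lower bounds, and Euclidean separation. arXiv:2509.07732.
\bibitem{Muthu} S. Muthukrishnan. Efficient algorithms for document retrieval problems. SODA 2002.
\bibitem{RNSG} Z. Zou, Z. Yin, R.-H. Li, H. Qin, Q. Dai, G. Wang. RNSG: a range-aware graph index for efficient range-filtered approximate nearest neighbor search. arXiv:2603.12913.
\end{thebibliography}

\appendix
\section{Algorithms for the General Case}\label{app}

\subsection{Problem Formulation and the Theorem}

Let $\rho$ be an arbitrary pseudometric on $P$, and write $B_\rho(x,r)=\{y\in P:\rho(x,y)<r\}$. Following \cite{AIK}, for $C>0$ a set $S$ is \emph{$(k',C)$-diverse} if $|B_\rho(s,C)\cap S|\le k'$ for every $s\in S$.

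\begin{theorem}\label{thm:general}
Fix $1\le k'\le k\le n$. There is a deterministic data structure of $O(n)$ words, built in polynomial time, with the following guarantee. Given $q$, $C$ and $\eps$, let $R$ be the least radius such that $B(q,R)$ contains a $(k',C)$-diverse set of $k$ points, assuming that one exists. The structure returns a $(k',C/8)$-diverse set of $k$ points in $B(q,(1+\eps)R)$, in time
\[
2^{O(d)}\log n+k^2\cdot O(1/\eps)^d .
\]
If $k'=1$, the returned set is $(1,C/4)$-diverse.
\end{theorem}

\subsection{Algorithm}

\paragraph{The greedy rule.}
The greedy rule with threshold $r>0$ reads a sequence of points. It accepts $x$ if fewer than $k'$ accepted points lie in $B_\rho(x,r)$, and it \emph{succeeds} once it has accepted $k$ points.

Call a set \emph{$r$-good} if it has $k$ points and is accepted in full in some order. Such a set is also $r'$-good for $r'\le r$, and it is $(1,r)$-diverse if $k'=1$. In general it is $(k',r/2)$-diverse. Indeed, its points in any ball $B_\rho(s,r/2)$ are at pairwise distance less than $r$, and the last of them to be accepted had fewer than $k'$ predecessors among them.

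Let $\Theta$ consist of $\infty$ and the positive values of $\rho$. Rounding a threshold up to the next element of $\Theta$ does not change the rule.

\paragraph{The preprocessing algorithm.}
We keep the nets, cells and neighborhoods of Section~\ref{sec:linear}. Cut the depth-first order of $P$ into $\lceil n/k\rceil$ consecutive blocks of at most $k$ points. The \emph{run} of a cell is the union of the blocks contained in it. The cell has fewer than $2k$ other points, which we call \emph{loose}. The nonempty runs form a laminar family of sets of blocks, so only $O(n/k)$ of them are distinct. For each distinct run $A$ we store the following.
\begin{itemize}
\item The largest $r_A\in\Theta$ for which the greedy rule succeeds on $A$, and the resulting $r_A$-good set $G_A$. If it never succeeds, we set $r_A=0$.
\item If $r_A<\infty$, the set $H_A$ accepted when the threshold is the next element of $\Theta$ above $r_A$. Thus $|H_A|<k$, and each point of $A\setminus H_A$ has $k'$ points of $H_A$ at $\rho$-distance at most $r_A$.
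\end{itemize}
This takes $O(n)$ words in total.

The procedure $\textsc{Test}(\mathcal L,r)$ takes a list $\mathcal L$ of disjoint cells and performs one execution of the greedy rule with threshold $r$. It processes the cells in order. If the run $A$ of the current cell has $r_A\ge r$, it returns $G_A$. Otherwise it feeds $H_A$ and the loose points of the cell to the rule, and it returns the accepted set as soon as the rule succeeds. (A cell with an empty run feeds only its loose points.) Any returned set is $r$-good, and each cell costs $O(k^2)$ time.

For each $v\in\mathcal T$ we store the largest $g(v)\in\Theta$ for which $\textsc{Test}(F(v),g(v))$ returns a set, or $g(v)=0$ if there is none. Here $F(v)$ is taken in the order in which Lemma~\ref{lem:size} produces it. Since $|\Theta|\le n^2$, all of this takes polynomial time.

\subsection{Analysis}

The counting step in the next proof is adapted from the exchange argument in the appendix of \cite{AIK}.

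\begin{lemma}\label{lem:test}
If the union of a prefix of $\mathcal L$ contains a $(k',C)$-diverse set $O$ of size $k$, then $\textsc{Test}(\mathcal L,C/4)$ returns a set within that prefix.
\end{lemma}
\begin{proof}
Suppose not, and let $S$ be the accepted set at the end of the prefix. Then $|S|<k$, and every run $A$ in the prefix has $r_A<C/4$.

We claim that $|B_\rho(o,C/2)\cap S|\ge k'$ for each $o\in O\setminus S$. If $o$ was fed to the rule, it was rejected, and the claim follows. Otherwise $o\in A\setminus H_A$ for some run $A$, so $B_\rho(o,C/4)$ contains $k'$ points that were fed to the rule. Either all of them are in $S$, or one was rejected and has $k'$ points of $S$ at distance less than $C/4$. The claim holds in both cases.

Since $|B_\rho(o,C)\cap O|\le k'$, it follows that for each $o\in O\setminus S$,
\[
|B_\rho(o,C/2)\cap(S\setminus O)|\ \ge\ k'-|B_\rho(o,C)\cap O\cap S|\ \ge\ |B_\rho(o,C)\cap(O\setminus S)| .
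\]
Sum this over a maximal subset of $O\setminus S$ with pairwise $\rho$-distances at least $C$. The balls on the left are disjoint, and the balls on the right cover $O\setminus S$. Hence $|S\setminus O|\ge|O\setminus S|$, so $|S|\ge k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $O\subseteq B(q,R)$ be an optimal solution, and find $p$ using (T1). By Lemma~\ref{lem:test}, $O\subseteq U(w)$ implies $g(w)\ge C/4$. In particular, this inequality holds at the root. Binary search on the path of $p$ finds a node $v$ with $g(v)\ge C/4$ such that either $v$ has level $0$, or the node $w$ just below it has $g(w)<C/4$. This search does not need $g$ to be monotone. By Lemma~\ref{lem:scale}, $\widehat R=\widehat R(v)$ is at most $56R$.

Run $\textsc{Test}(F(v),g(v))$ to obtain a $(C/4)$-good set $S_0\subseteq U(v)\subseteq B(q,\widehat R)$. If $\widehat R=0$, return $S_0$. Otherwise, also run $\textsc{Test}(\mathcal L,C/4)$ on the list $\mathcal L$ of Lemma~\ref{lem:cells}. Among the one or two sets obtained, return the one whose farthest point is closer to $q$.

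If $\widehat R\le R$, then $S_0\subseteq B(q,R)$. If $\widehat R>R$, then some prefix of $\mathcal L$ contains $O$ and lies in $B(q,(1+\eps)R)$, and by Lemma~\ref{lem:test} the second call returns a set within it. In both cases the answer lies in $B(q,(1+\eps)R)$ and is $(C/4)$-good, which gives the stated diversity. The time is $2^{O(d)}\log n$ for (T1) and the binary searches, plus $O(k^2)$ for each of $O(1/\eps)^d$ cells.
\end{proof}

\end{document}
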